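\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Proof}{\noindent{\sc Proof}\quad}
\newcommand{\QED}{\hspace*{\fill}$\blacksquare$\par\medskip}
\newcommand{\F}{{\cal F}}
\newcommand{\A}{{\cal A}}
\newcommand{\X}{{\cal X}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\V}{{\bf V}}
\newcommand{\W}{{\bf W}}
\newcommand{\PP}{\mathbb P}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\covM}{\mathrm{cov}({\cal M})}
\newcommand{\nonN}{\mathrm{non}({\cal N})}
\newcommand{\cof}{\mathrm{cof}}

\begin{document}

\title{Some P-filter is nonmeasurable,\\ unless there are large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that there is a Lebesgue nonmeasurable P-filter on $\omega$ if
$\covM<\aleph_\omega$ or if $\cof([\dd]^\omega)=\dd$. Thus, if all P-filters
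are null, then there is an inner model with a measurable cardinal. We also
prove in ZFC that the least size of a base of a nonmeasurable filter is
exactly $\covM$. Finally we show that, in ZF+DC, a nonmeager P-filter need
not yield any nonmeasurable set.
\end{abstract}

This paper is about the measure half of the problem of whether there are
large P-filters.

All filters are proper, live on a countable set, and contain the cofinite
sets. We regard a filter as a subset of the Cantor space with its usual
measure $\mu$. By Sierpi\'nski's zero--one laws, a measurable filter is null
and a filter with the Baire property is meager. A filter $\F$ is a
{\em P-filter} if for all $X_0,X_1,\ldots\in\F$ there is $X\in\F$ with
$X\subseteq^*X_n$ for every $n$. It is {\em rapid} if the increasing
enumerations of its members form a dominating family. The cardinals $\bb$,
$\dd$, $\covM$ and $\nonN$ are as in \cite{BJ}, and
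$\cof([\lambda]^\omega)$ is the least size of a cofinal family of countable
subsets of $\lambda$.

The basic facts are due to Talagrand \cite{T}.

\begin{theorem}\label{tal}
A filter on $\omega$ is meager iff there is a partition of $\omega$ into
finite intervals such that each member of the filter meets almost all of
them. Every rapid filter is nonmeasurable. \QED
\end{theorem}

For category, Just, Mathias, Prikry and Simon \cite{JMPS} obtained the
following result (see also \cite[\S4.4]{BJ}).

\begin{theorem}\label{jmps}
If $\cof([\dd]^\omega)=\dd$, then some P-filter does not have the Baire
property. \QED
\end{theorem}

By the covering lemma \cite{DJ}, this hypothesis holds if there is no inner
model with a measurable cardinal.

Theorem \ref{jmps} says nothing about measure, since a nonmeager filter may
be null \cite{T}. The familiar nonmeasurable P-filters are the P-points and
the rapid P-filters. There may be no P-points (Shelah), and there may be no
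rapid filters (Miller); see \cite[Chapter 4]{BJ}. The difficulty is that the
usual recursive construction of a P-filter can be continued for $\dd$ steps,
whereas a base of the null ideal may have more than $\dd$ members. Indeed,
every set of $\dd$ reals may be null.

We show that $\covM$ steps, suitably arranged, defeat all null sets. This
gives the measure version of Theorem \ref{jmps}, under a weaker hypothesis.
It also determines how many generators a nonmeasurable filter needs, and
improves a theorem of Bartoszy\'nski, Goldstern, Judah and Shelah \cite{BGJS}
on meager nonmeasurable filters.

\section{A P-filter which is not measurable}

This section is devoted to the main theorem.

\begin{theorem}\label{main}
Suppose that $\covM\le\lambda\le\dd$ and $\cof([\lambda]^\omega)=\lambda$.
Then there is a nonmeasurable P-filter generated by $\lambda$ sets. If
$\lambda=\dd$, the filter can be chosen so that it also fails to have the
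Baire property.
\end{theorem}

Recall that $\aleph_1\le\covM\le\dd$, and that
$\cof([\aleph_n]^\omega)=\aleph_n$ for $0<n<\omega$. Taking $\lambda=\covM$
and $\lambda=\dd$ we get:

\begin{corollary}
If $\covM<\aleph_\omega$, then there is a nonmeasurable P-filter. If there is
no inner model with a measurable cardinal, then some P-filter is
nonmeasurable and does not have the Baire property. \QED
\end{corollary}

The proof rests on a fact about closed sets of large measure. For $m\ge1$ let
$$w(m)=\sum_{i=1}^m i\cdot i!\cdot 2^{i(3i+2)} .$$

\begin{theorem}\label{closed}
Let $D$ be countably infinite and let $K\subseteq{\cal P}(D)$ be closed, with
$\mu(K)\ge1/2$. There are sets $W_1\subseteq W_2\subseteq\cdots\subseteq D$,
with $|W_m|\le w(m)$, which have the following property. If $k_0\in\omega$
and $x_k\in D\setminus W_{k+1}$ for all $k\ge k_0$, then some member of $K$
contains $\{x_k:k\ge k_0\}$.
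\end{theorem}

With unspecified finite sets $W_m$, this is the reason why rapid filters are
nonmeasurable. What we shall use is that the {\em size} of $W_m$ is bounded
independently of $K$, although its {\em location} is not. The proof uses
sunflowers in the manner of Razborov's approximation method \cite{R}. Much
sharper covering theorems are known in finite combinatorics (see \cite{PP}),
but any bound will do here.

\medskip
\Proof
For a finite $s\subseteq D$ let $U_s=\{Z\subseteq D:s\subseteq Z\}$ and
$$d(s)=2^{|s|}\mu(K\cap U_s) .$$
Call $s$ {\em bad} if $d(s)<2^{-|s|-1}$. The empty set is not bad. Let
${\cal B}_m$ be the family of bad sets of size $m$ which have no bad proper
subset.

Fix $m\ge1$ and put $r=2^{3m+2}$. We claim that ${\cal B}_m$ contains no
sunflower with $r$ members. Suppose that $s_1,\ldots,s_r\in{\cal B}_m$ are
distinct and that $s_i\cap s_j=c$ for all $i\ne j$. Put $l=m-|c|\ge1$, and
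let $\nu$ be $\mu$ conditioned on $U_c$. The sets $s_i\setminus c$ are
disjoint, so the events $U_{s_i}$ are $\nu$-independent, each of probability
$2^{-l}$. Hence the function
$$h=\frac{2^l}{r}\sum_{i=1}^r{\bf 1}_{U_{s_i}}$$
has mean $1$ and variance $(2^l-1)/r<2^{-2m-2}$ with respect to $\nu$. It
follows that
\begin{align*}
d(c)=\nu(K)&\le\int_K h\,d\nu+\int|h-1|\,d\nu\\
&\le\frac1r\sum_{i=1}^r d(s_i)+2^{-m-1}<2^{-m}\le2^{-|c|-1}.
\end{align*}
So $c$ is a bad proper subset of $s_1$, a contradiction.

By the sunflower lemma \cite{ER}, a family of more than $m!\,(r-1)^m$ sets of
size $m$ contains a sunflower with $r$ members. Therefore
$|{\cal B}_m|\le m!\,2^{m(3m+2)}$. Let $W_m$ be the union of all members of
${\cal B}_1\cup\cdots\cup{\cal B}_m$. Then $|W_m|\le w(m)$.

Let $X=\{x_k:k\ge k_0\}$, where $x_k\notin W_{k+1}$. If $X$ had a bad subset,
it would have a subset $s\in{\cal B}_m$ for some $m\ge1$. Since $s$ has $m$
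elements, one of them is $x_k$ for some $k\ge m-1$. But then
$x_k\in W_m\subseteq W_{k+1}$. Thus $X$ has no bad subset. In particular
$K\cap U_s\ne\emptyset$ for every finite $s\subseteq X$. By compactness, some
member of $K$ contains $X$. \QED

We will build our filter on the countable set
$$Q=\{x\in\omega^\omega: x(k)=0\hbox{ for almost all }k\} .$$
For $t\in\omega^{<\omega}$ let $[t]=\{x\in Q:t\subset x\}$. A set
$A\subseteq Q$ is {\em dense} if it meets every $[t]$. In that case every
$A\cap[t]$ is infinite, so finite changes do not affect density.

For $e\in\omega^\omega$, an {\em $e$-set} is a set of the form
$\{x_k:k\in\omega\}\subseteq Q$, where
$$x_k(k)=e(k)\quad\hbox{for every }k .$$
Only one coordinate of each point is prescribed. This is enough to keep $x_k$
out of $W_{k+1}$, and it leaves enough freedom to make different $e$-sets
intersect.

\begin{lemma}\label{evade}
There is $E\subseteq\omega^\omega$ of size $\covM$ with the following
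property. Every filter on $Q$ which contains an $e$-set for each $e\in E$ is
nonmeasurable.
\end{lemma}

\Proof
By Bartoszy\'nski's characterization of $\covM$ (\cite{Ba}; see
\cite[Theorem 2.4.1]{BJ}), there is $E_0\subseteq\omega^\omega$ of size
$\covM$ such that
$$\forall g\in\omega^\omega\ \exists f\in E_0\ \forall^\infty j\ \
f(j)\ne g(j) .$$
Partition $\omega$ into consecutive intervals $J_k$ with $|J_k|=w(k+1)$, and
fix bijections $c_k:\omega^{J_k}\to\omega$. Put $e_f(k)=c_k(f|J_k)$ and
$E=\{e_f:f\in E_0\}$.

We first check that $E$ has the following standard property:
\begin{quote}
$(*)$\quad if $S(k)\subseteq\omega$ and $|S(k)|\le w(k+1)$ for all $k$, then
there is $e\in E$ such that $e(k)\notin S(k)$ for almost all $k$.
\end{quote}
Choose $u_j\in\omega^{J_k}$, for $j\in J_k$, so that
$S(k)\subseteq\{c_k(u_j):j\in J_k\}$, and let $g(j)=u_j(j)$. If
$e_f(k)\in S(k)$, then $f$ and $g$ agree at some point of $J_k$. So $e_f$ is
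as required whenever $f$ is eventually different from $g$.

Now let $\F$ be a filter as in the statement, and let
$K\subseteq{\cal P}(Q)$ be closed with $\mu(K)\ge1/2$. Take the sets $W_m$
from Theorem \ref{closed} and put
$$S(k)=\{x(k):x\in W_{k+1}\} .$$
By $(*)$ there are $e\in E$ and $k_0$ such that $e(k)\notin S(k)$ for
$k\ge k_0$. Let $\{x_k:k\in\omega\}\in\F$ be an $e$-set. For $k\ge k_0$ we
have $x_k(k)\notin S(k)$, and hence $x_k\notin W_{k+1}$. So some $Z\in K$
contains $\{x_k:k\ge k_0\}$, and this $Z$ belongs to $\F$.

Thus $\F$ meets every closed set of measure at least $1/2$. It is not null,
and therefore it is not measurable. \QED

The next lemma supplies the steps of the construction. Its second part is
Ketonen's argument \cite{K}, applied to dense sets.

\begin{lemma}\label{step}
Let $\A$ be a family of dense subsets of $Q$ which contains $Q$ and is closed
under finite intersections. In each of the following cases there is
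$Y\subseteq Q$ of the kind described such that $Y\cap A$ is dense for all
$A\in\A$.
\begin{enumerate}
\item If $|\A|<\covM$ and $e\in\omega^\omega$, then $Y$ can be an $e$-set.
\item If $|\A|<\dd$ and $B_0,B_1,\ldots\in\A$, then $Y$ can satisfy
$Y\subseteq^*B_n$ for all $n$.
\item If $|\A|<\dd$ and $\{I_n:n\in\omega\}$ is a partition of $Q$ into
finite sets, then $Y$ can be disjoint from infinitely many $I_n$.
\end{enumerate}
\end{lemma}

\Proof
In each case we need $Y$ to meet the infinite set $A\cap[t]$ for every pair
$(A,t)\in\A\times\omega^{<\omega}$.

(1) Consider the space
$$\prod_{k\in\omega}\{x\in Q:x(k)=e(k)\}$$
with discrete factors. It is homeomorphic to $\omega^\omega$. For a pair
$(A,t)$ let $O_{A,t}$ be the set of sequences
$\langle x_k:k\in\omega\rangle$ in this space which have a term in
$A\cap[t]$. Clearly $O_{A,t}$ is open. For every $k\ge|t|$ we can extend $t$
to some $t'$ with $t'(k)=e(k)$, and any point of $A\cap[t']$ can serve as
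$x_k$. So $O_{A,t}$ is dense. There are fewer than $\covM$ pairs, hence some
sequence lies in all the sets $O_{A,t}$. Let $Y$ be its range.

(2) We may assume that the sets $B_n$ decrease. Write
$Q=\{q_i:i\in\omega\}$ and put
$$f_{A,t}(n)=\min\{i:q_i\in A\cap B_n\cap[t]\} .$$
There are fewer than $\dd$ of these functions, so there is
$g\in\omega^\omega$ which is not dominated by any of them. Let
$$Y=\bigcup_{n\in\omega}\{q_i\in B_n:i\le g(n)\} .$$
Then $Y\setminus B_n$ is finite for each $n$. Given $(A,t)$, there is $n$ with
$f_{A,t}(n)\le g(n)$, so $Y$ meets $A\cap[t]$.

(3) Let ${\cal C}$ be an almost disjoint family of $2^{\aleph_0}$ infinite
subsets of $\omega$. The sets $\bigcup_{n\in C}I_n$, for $C\in{\cal C}$, are
almost disjoint, so each $A\cap[t]$ is contained in at most one of them. Hence
one of them contains no $A\cap[t]$. Let $Y$ be its complement. \QED

\noindent{\sc Proof of Theorem \ref{main}}\quad
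Let $E=\{e_\alpha:\alpha<\covM\}$ be given by Lemma \ref{evade}. Let
$\langle T_\alpha:\alpha<\lambda\rangle$ list a cofinal family of countable
subsets of $\lambda$, each member being listed cofinally often. Note that
$\cof([\lambda]^\omega)=\lambda$ implies that $\lambda$ has uncountable
cofinality, by the usual diagonal argument. So every $T_\alpha$ is bounded in
$\lambda$.

If $\lambda=\dd$, identify $Q$ with $\omega$ and also fix a dominating family
$\{\Pi_\alpha:\alpha<\dd\}$ of partitions into finite intervals
\cite[Theorem 2.10]{Bl}. This means that for each such partition $\Pi$ there
is $\alpha$ such that almost every interval of $\Pi_\alpha$ contains an
interval of $\Pi$.

We choose sets $X_\alpha\subseteq Q$, for $\alpha<\lambda$, such that
\begin{enumerate}
\item[(a)] every finite intersection of the sets $X_\beta$, $\beta\le\alpha$,
is dense,
\item[(b)] if $\alpha<\covM$, then $X_\alpha$ is contained in an
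$e_\alpha$-set,
\item[(c)] $X_\alpha\subseteq^*X_\beta$ for all $\beta\in T_\alpha\cap\alpha$,
\item[(d)] if $\lambda=\dd$, then $X_\alpha$ is disjoint from infinitely many
intervals of $\Pi_\alpha$.
\end{enumerate}
At stage $\alpha$ let $\A$ consist of $Q$ and all finite intersections of the
earlier sets. Then $|\A|\le|\alpha|+\aleph_0$. This is less than $\dd$, and
it is less than $\covM$ if $\alpha<\covM$. Apply the relevant parts of
Lemma \ref{step} one after another. After each application add the new set to
$\A$ and close under finite intersections; this does not change the bound on
$|\A|$. Let $X_\alpha$ be the intersection of the new sets. Then (a)--(d)
hold.

Let $\F$ be generated by the sets $X_\alpha$ and the cofinite sets. By (a) it
is a proper filter. By (b) and Lemma \ref{evade} it is nonmeasurable.

To see that $\F$ is a P-filter, let $Z_0,Z_1,\ldots\in\F$. There is a
countable $T\subseteq\lambda$ such that each $Z_n$ almost contains a finite
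intersection of sets $X_\beta$ with $\beta\in T$. Choose $\alpha$ with
$T\subseteq T_\alpha\subseteq\alpha$. By (c), $X_\alpha\subseteq^*Z_n$ for all
$n$.

Finally, let $\lambda=\dd$. By (d), for every partition into finite intervals
some member of $\F$ misses infinitely many of them. By Theorem \ref{tal},
$\F$ is not meager, so it does not have the Baire property. \QED

\section{Filters which are nonmeasurable and have small bases}

The least size of a base of a filter without the Baire property is $\bb$ (see
\cite[Theorem 9.10]{Bl}). The corresponding cardinal for measure turns out to
be an invariant of category.

\begin{theorem}\label{char}
The least size of a base of a nonmeasurable filter is $\covM$.
\end{theorem}

\Proof
Carry out the construction of Section 1 for $\covM$ steps, with requirements
(a) and (b) only. This uses just Lemma \ref{step}(1), so it needs no extra
hypothesis. The resulting filter has a base of size at most $\covM$, and it
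is nonmeasurable by Lemma \ref{evade}.

The other inequality is a standard Cohen real argument. Let $\A$ be a base of
a filter $\F$ on $\omega$, with $|\A|<\covM$. In the space
$\prod_{n\ge1}[\omega]^n$, with discrete factors, the set
$$\{\langle s_n:n\ge1\rangle:\exists n\ge m\ \ s_n\subseteq A\}$$
is open and dense for all $A\in\A$ and $m\ge1$. Take a sequence which lies in
all these sets. Then
$$\F\subseteq\{Z\subseteq\omega:\exists^\infty n\ \ s_n\subseteq Z\} .$$
The set on the right is null by the Borel--Cantelli lemma. \QED

\begin{corollary}\label{tower}
$\covM=\aleph_1$ iff some $\subseteq^*$-decreasing sequence of length
$\omega_1$ generates a nonmeasurable filter.
\end{corollary}

\Proof
A P-filter with a base of size $\aleph_1$ is generated by such a sequence.
Apply Theorem \ref{main} with $\lambda=\aleph_1$ for one direction and
Theorem \ref{char} for the other. \QED

It is shown in \cite{BGJS} that all meager filters are null in the Cohen
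model, and that a meager nonmeasurable filter exists if $\nonN<\bb$. Since
$\covM\le\nonN$, the next result strengthens the second statement.

\begin{corollary}
If $\covM<\bb$, then some meager filter is nonmeasurable.
\end{corollary}

\Proof
The nonmeasurable filter given by Theorem \ref{char} has a base of size less
than $\bb$, so it is meager. \QED

\noindent{\sc Example}\quad
In the Mathias model $\covM=\aleph_1$ and
$\bb=\nonN=2^{\aleph_0}=\aleph_2$ (see \cite{Bl}). So every set of $\aleph_1$
reals is null there, and the hypothesis $\nonN<\bb$ fails. Nevertheless, by
Corollary \ref{tower}, some tower of length $\omega_1$ generates a
nonmeasurable P-filter, and this filter is meager. \QED

\section{A model where all filters are null but not all are meager}

One might hope to deduce the existence of a nonmeasurable P-filter from
Theorem \ref{jmps}, by defining such a filter from a given nonmeager one. We
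show that no construction in ZF+DC can do this.

\begin{theorem}\label{solovay}
If ZFC is consistent with an inaccessible cardinal, then ZF+DC is consistent
with the statement ``every set of reals is Lebesgue measurable and there is a
nonmeager P-filter.''
\end{theorem}

Shelah \cite{Sh} proved that all sets may be measurable while some set lacks
the Baire property. Horowitz and Shelah \cite{HS} proved that all sets may be
measurable while there is a mad family. We use the method of balanced
forcing, which is due to Larson and Zapletal \cite{LZ}. Our contribution here
is only the observation that the set without the Baire property can be a
P-filter.

\medskip
\Proof
Let $\kappa$ be inaccessible in $\V$, and let $\W$ be the extension of $\V$
by the L\'evy collapse ${\rm Col}(\omega,{<}\kappa)$. Call a forcing notion
{\em small} if it has size less than $\kappa$. Call a model $M\subseteq\W$
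{\em small} if it is an extension of $\V$ by a small forcing. We use the
following facts from \cite{So}, for a small model $M$.
\begin{enumerate}
\item Every real of $\W$ lies in an extension of $M$ by a small forcing,
formed inside $\W$. All such extensions are small models.
\item Every condition of a small forcing in $M$ belongs to an $M$-generic
filter in $\W$.
\item A statement with parameters in $M$ holds in $\W$ iff, in $M$, it is
forced by the L\'evy collapse.
\end{enumerate}

Below, $X$ and $Y$ denote families of nonempty finite subsets of $\omega$. Say
that $a\subseteq\omega$ {\em captures} $X$ if $a\setminus n$ contains a member
of $X$ for every $n$. Thus $a$ is infinite iff it captures the family
$X_{\rm s}$ of all singletons.

In $\W$ let $\PP$ consist of the pairs $(a,\X)$, where $\X$ is a countable set
of families captured by $a$, and $X_{\rm s}\in\X$. Put
$$(b,\Y)\le(a,\X)\quad\hbox{iff}\quad b\subseteq^*a\hbox{ and }
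\Y\supseteq\X .$$
For a generic $G\subseteq\PP$, let $\F$ be the filter generated by the first
coordinates of the members of $G$.

\begin{lemma}
$\PP$ is $\sigma$-closed, and $\F$ is a nonmeager P-filter in $\W[G]$.
\end{lemma}

\Proof
Let $(a_n,\X_n)$, $n\in\omega$, be a decreasing sequence. Every set
$a_0\cap\cdots\cap a_k$ captures every member of $\X=\bigcup_n\X_n$. List $\X$
as $\langle X_k:k\in\omega\rangle$, repeating each member infinitely often.
Choose $s_k\in X_k$ with $s_k\subseteq a_0\cap\cdots\cap a_k$ and
$\max s_k<\min s_{k+1}$. Then $(\bigcup_ks_k,\X)$ is a lower bound of the
sequence.

Hence $\PP$ adds no reals, and by genericity $\F$ is a P-filter. Given a
partition into finite intervals, we can choose the sets $s_k$ so that a whole
interval lies between any two of them. So $\F$ is nonmeager, by genericity and
Theorem \ref{tal}. \QED

Fix a small model $M$ and a filter $g\in\W$ which is generic over $M$ for
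$\PP^M$, the version of $\PP$ computed in $M$. Write $q\le g$ if $q\in\PP$
extends every member of $g$. There are such $q$, since $g$ is countable in
$\W$. Let $x\in\W$ be random over $M$.

The models $M$ and $M[g]$ have the same reals. So $x$ is random over $M[g]$,
and $M'=M[g][x]$ is small. By the product lemma, $g$ is generic over $M[x]$.
Every real of $M'$ is the image of $x$ under a Borel function coded in $M$,
so it belongs to $M[x]$.

\begin{lemma}\label{capture}
Suppose that $X\in M'$ is captured by $a$ for all $(a,\X)\in g$. Then $X$ is
captured by $b$ for all $(b,\Y)\le g$.
\end{lemma}

\Proof
We have $X\in M[x]$. Let $D\in M[x]$ be the set of $(a,\X)\in\PP^M$ such that
either $a$ does not capture $X$, or there is $X'\in\X$ each of whose members
contains a member of $X$.

We check that $D$ is dense. Suppose that $(a,\X)\in\PP^M$ and $a$ captures
$X$. Random forcing is $\omega^\omega$-bounding, so there is $f\in M$ such
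that $a\cap[n,f(n))$ contains a member of $X$ for every $n$. Adding
$X'=\{a\cap[n,f(n)):n\in\omega\}$ to $\X$ gives a condition in $D$.

So $g$ meets $D$, and by hypothesis the second alternative holds. If
$(b,\Y)\le g$, then $b$ captures the corresponding $X'$, and hence it captures
$X$. \QED

\begin{lemma}\label{amal}
Let $h_0,h_1\in\W$ be mutually generic over $M'$ for small forcing notions.
Suppose that $q_i=(b_i,\Y_i)\in M'[h_i]$ and $q_i\le g$, for $i<2$. Then
$q_0$ and $q_1$ are compatible.
\end{lemma}

\Proof
We show that $(b_0\cap b_1,\Y_0\cup\Y_1)$ is a condition. If it is not, we may
assume by symmetry that there are $Y\in\Y_0$ and $n$ such that no member of
$$Z=\{s\in Y:s\subseteq b_0\setminus n\}\in M'[h_0]$$
is contained in $b_1$. Take a name $\dot Z$ in the first forcing and a name
$\dot b_1$ in the second, and let $(r_0,r_1)\in h_0\times h_1$ force this. In
$M'$ define
$$X=\{s:\hbox{some }r\le r_0\hbox{ forces }s\in\dot Z\} .$$
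Then $X\supseteq Z$, so $b_0$ captures $X$. Therefore $a$ captures $X$ for
every $(a,\X)\in g$. By Lemma \ref{capture}, some $s\in X$ is contained in
$b_1$. Now some $r_0'\le r_0$ forces $s\in\dot Z$, and some $r_1'\le r_1$
forces $s\subseteq\dot b_1$. This contradicts the choice of $(r_0,r_1)$. \QED

\begin{lemma}\label{decide}
Let $\varphi$ be a statement about $\F$ whose parameters are ordinals and
reals of $M'$. Then every $q\le g$ decides $\varphi$.
\end{lemma}

\Proof
Otherwise there are $q_0,q_1\le g$ which force $\varphi_0=\varphi$ and
$\varphi_1=\neg\varphi$ respectively. By facts 1 and 3, for $i<2$ the model
$M'$ contains a small forcing $R_i$, a condition $r_i\in R_i$ and a name
$\dot q_i$ with the following property. For every $M'$-generic
$h\subseteq R_i$ in $\W$ with $r_i\in h$, the value $\dot q_i[h]$ is a
condition below $g$ which forces $\varphi_i$. By fact 2, choose mutually
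generic filters $h_0\ni r_0$ and $h_1\ni r_1$. The conditions $\dot q_0[h_0]$
and $\dot q_1[h_1]$ are compatible by Lemma \ref{amal}, which is impossible.
\QED

Let $N$ be the model $L(\mathbb R,\F)$ computed in $\W[G]$. It satisfies
ZF+DC and has the same reals as $\W[G]$ and $\W$. So $\F$ is a nonmeager
P-filter in $N$.

Every set of reals in $N$ has the form
$$A=\{x:\W[G]\models\varphi(x,z,\vec\alpha,\F)\}$$
for a real $z$ and ordinals $\vec\alpha$. Fix $\varphi$, $z$, $\vec\alpha$ and
a condition $p\in\PP$. Choose a small $M$ with $z\in M$ and $p\in\PP^M$, an
$M$-generic $g\ni p$, and $q\le g$. Put
$$A^*=\{x:q\hbox{ forces }\varphi(x,z,\vec\alpha,\F)\} .$$
This set is definable in $\W$ from reals and ordinals, so it is measurable by
Solovay's theorem \cite{So}. By Lemma \ref{decide}, $q$ forces that $A$ and
$A^*$ agree on the reals random over $M$, and these form a Borel set of full
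measure. So the conditions forcing that $A$ is measurable are dense.
Measurability is witnessed by Borel codes, hence $A$ is measurable in $N$.
\QED

Two questions remain open here. We have not removed the cardinal hypothesis
from Theorem \ref{main}, so we do not know whether ZFC alone gives a
nonmeasurable P-filter. The corresponding question for Theorem \ref{jmps} is
a long-standing problem (see \cite{M}). We also do not know whether the
filter in Theorem \ref{solovay} can be replaced by a finitely additive
probability measure on ${\cal P}(\omega)$ which vanishes on finite sets.

\begin{thebibliography}{JMPS}
\bibitem[Ba]{Ba} T. Bartoszy\'nski {\em Combinatorial aspects of measure and
category}, {\bf Fundamenta Mathematicae} 127, 1987.
\bibitem[BGJS]{BGJS} T. Bartoszy\'nski, M. Goldstern, H. Judah, S. Shelah
{\em All meager filters may be null}, {\bf Proceedings of the AMS} 117, 1993;
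arXiv:math/9301206.
\bibitem[BJ]{BJ} T. Bartoszy\'nski, H. Judah {\em Set Theory: On the
Structure of the Real Line}, A K Peters, 1995.
\bibitem[Bl]{Bl} A. Blass {\em Combinatorial cardinal characteristics of the
continuum}, in {\bf Handbook of Set Theory}, Springer, 2010.
\bibitem[DJ]{DJ} A. Dodd, R. Jensen {\em The covering lemma for $K$},
{\bf Annals of Mathematical Logic} 22, 1982.
\bibitem[ER]{ER} P. Erd\H{o}s, R. Rado {\em Intersection theorems for systems
of sets}, {\bf Journal of the London Mathematical Society} 35, 1960.
\bibitem[HS]{HS} H. Horowitz, S. Shelah {\em Madness and regularity
properties}, preprint, 2017.
\bibitem[JMPS]{JMPS} W. Just, A. R. D. Mathias, K. Prikry, P. Simon {\em On
the existence of large p-ideals}, {\bf Journal of Symbolic Logic} 55, 1990.
\bibitem[K]{K} J. Ketonen {\em On the existence of P-points in the
Stone--\v{C}ech compactification of integers}, {\bf Fundamenta Mathematicae}
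92, 1976.
\bibitem[LZ]{LZ} P. Larson, J. Zapletal {\em Geometric Set Theory}, AMS
Mathematical Surveys and Monographs 248, 2020.
\bibitem[M]{M} A. Medini {\em Non-meager P-filters, Miller-measurability, and
a question of Hru\v{s}\'ak}, arXiv:2601.17780, 2026.
\bibitem[PP]{PP} J. Park, H. T. Pham {\em A proof of the Kahn--Kalai
conjecture}, {\bf Journal of the AMS} 37, 2024.
\bibitem[R]{R} A. Razborov {\em Lower bounds on the monotone complexity of
some Boolean functions}, {\bf Doklady Akademii Nauk SSSR} 281, 1985.
\bibitem[Sh]{Sh} S. Shelah {\em On measure and category}, {\bf Israel Journal
of Mathematics} 52, 1985.
\bibitem[So]{So} R. Solovay {\em A model of set-theory in which every set of
reals is Lebesgue measurable}, {\bf Annals of Mathematics} 92, 1970.
\bibitem[T]{T} M. Talagrand {\em Compacts de fonctions mesurables et filtres
non mesurables}, {\bf Studia Mathematica} 67, 1980.
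\end{thebibliography}

\end{document}
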